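\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[inner=3cm,outer=3cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\red}{\mathrm{red}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ttt}{\mathfrak{t}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introlemma}[introtheorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

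\title{PARABOLIC SUBGROUPS AND NORMALISERS OF THEIR LIE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic subgroup scheme, Frobenius kernel, very special isogeny}
\subjclass[2020]{Primary: 14M17, Secondary: 14L15, 17B45}

\begin{abstract}
We give a short proof of Maccan's theorem that, in every characteristic, each parabolic subgroup scheme of a semisimple group is an intersection of parabolics whose reduced part is maximal. The idea is to pass to the adjoint group and to replace a parabolic by the normaliser of its Lie algebra. No earlier result on non-reduced parabolics is needed, and their explicit classification comes out of the same argument.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a semisimple group over an algebraically closed field $k$, with a Borel subgroup $B$ and a maximal torus $T\subset B$. The reduced subgroups containing $B$ are the intersections of the maximal ones $P^\alpha$, which are indexed by the simple roots. In characteristic zero, no other subgroup scheme contains $B$. In characteristic $p>0$ infinitely many do, for instance the products $G^mP^\alpha$, where $G^m$ is the $m$-th Frobenius kernel.

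For $p\geq5$, and for simply laced groups, the $G^mP^\alpha$ and their intersections exhaust the list; this is due to Wenzel \cite{Wenzel} and to Haboush and Lauritzen \cite{HL93}. Wenzel encodes a parabolic subgroup by a function on the roots, and Sopkina \cite{Sopkina} describes all connected subgroup schemes containing $T$ by such functions. The explicit classification of parabolic subgroups for $p=2,3$ was obtained by Maccan in two papers. The first \cite{Mac1} determines those with reduced part $P^\alpha$. The second \cite{Mac2} reduces the general case to this one, through the following result.

\begin{introtheorem}[Maccan]\label{intro:main}
Let $P\supset B$ be a subgroup scheme of $G$, with $P_\red=P^{\beta_1}\cap\ldots\cap P^{\beta_r}$, and let $Q^i$ be the subgroup scheme generated by $P$ and $P^{\beta_i}$. Then $Q^i$ has reduced part $P^{\beta_i}$, and
\[
P=Q^1\cap\ldots\cap Q^r.
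\]
\end{introtheorem}

The only proof we know of is the original one, to which the recent papers \cite{MT} and \cite{BMS} also refer. It relies on Wenzel's structure theory, on the simply laced case, on the classification of \cite{Mac1}, and on intersection numbers of Schubert curves and divisors. It then works through the root systems $B_n$, $C_n$, $F_4$ and $G_2$.

The proof given here uses none of these ingredients. It rests on the following observation.

\begin{introlemma}\label{intro:key}
Assume that $G$ is simple and adjoint, and let $\widehat P$ be the scheme-theoretic normaliser of $\Lie P$ in $G$. Then
\[
P=\widehat P\cap G^1P.
\]
Moreover, a root subgroup $U_\gamma$ is either contained in $\widehat P$, or meets it in a finite group scheme of order at most $|\theta|^2/|\gamma|^2$, where $\theta$ is a long root.
\end{introlemma}

The factor $G^1P$ is the pull-back of the image of $P$ under Frobenius, and is handled by induction. The factor $\widehat P$ is governed by the largest multiplicity $d\in\{1,2,3\}$ of an edge of the Dynkin diagram. If $d<p$, the bound says that $\widehat P$ is reduced. If $d=p$, the same bound, applied after pulling back by the very special isogeny, again produces a reduced parabolic subgroup. The inequality $d>p$ holds only for $G_2$ in characteristic two, where four structure constants settle the question.

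Some of the ideas have precedents. For smooth subgroups containing a maximal torus, the comparison with the normaliser of the Lie algebra is classical \cite[Exp.~XXII, \S5.3]{SGA3}. For $p\geq5$, describing $P$ by one reduced parabolic subgroup for each power of Frobenius is a known reformulation of Wenzel's theorem; see for instance \cite[\S3.1]{Sotto}. Pulling back by the very special isogeny, so as to exchange long and short roots, is a device taken from \cite[\S2.2]{Mac2}. Our contribution is to apply the normaliser to non-reduced parabolics, and to notice that the bound of Lemma~\ref{intro:key} is enough to conclude.

Section~1 recalls the standard facts that we use and proves Lemma~\ref{intro:key}. Section~2 contains the proof of Theorem~\ref{intro:main}. In Section~3 we read off from this proof the explicit lists of parabolic subgroups.

\section{Preliminaries}

\subsection{Notation and conventions}

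In characteristic zero all algebraic groups are reduced and Theorem~\ref{intro:main} is immediate, so we assume that $k$ has characteristic $p>0$. Subgroups are closed subgroup schemes; intersections, images and preimages are scheme-theoretic. For generalities we refer to \cite{DG} and \cite{Milne}. \emph{Parabolic subgroups} are always assumed to contain the fixed Borel subgroup $B$, and a quotient of $G$ is equipped with the images of $B$ and $T$.

We write $\Phi$ for the root system and $\Delta$ for the simple roots, the roots of $B$ being the positive ones. To a root $\gamma$ correspond a root subgroup $u_\gamma\colon\Ga\xrightarrow{\sim}U_\gamma$ and a root space $\g_\gamma=kX_\gamma$; we set $\ttt=\Lie T$. For $\alpha\in\Delta$, the subgroup $P^\alpha$ is generated by $B$ and the $U_{-\beta}$ with $\beta\in\Delta\setminus\{\alpha\}$. The reduced parabolic subgroups are the
\[
P_I=\bigcap_{\alpha\in\Delta\setminus I}P^\alpha,\qquad I\subset\Delta,
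\]
and they are pairwise distinct. Finally, $\langle H,K\rangle$ stands for the subgroup generated by $H$ and $K$. In this notation, our goal reads as follows.

\begin{theorem}\label{main}
Let $G$ be semisimple and let $P$ be a parabolic subgroup with $P_\red=P_I$. Then
\[
P=\bigcap_{\alpha\in\Delta\setminus I}\langle P,P^\alpha\rangle,
\]
and $\langle P,P^\alpha\rangle_\red=P^\alpha$ for every $\alpha\in\Delta\setminus I$.
\end{theorem}

We will never have to compute the subgroups $\langle P,P^\alpha\rangle$.

\begin{definition}
A parabolic subgroup is \emph{decomposable} if it is a finite intersection of parabolic subgroups, each having some $P^\alpha$ as its reduced part. The empty intersection $G$ is allowed.
\end{definition}

\begin{lemma}\label{reduction}
Theorem~\ref{main} holds for every decomposable $P$.
\end{lemma}

\begin{proof}
Write $P=\bigcap_jH_j$ with $(H_j)_\red=P^{\beta_j}$. Taking $k$-points shows that the set of the $\beta_j$ is $\Delta\setminus I$. The inclusions $P^{\beta_j}\subset\langle P,P^{\beta_j}\rangle\subset H_j$ give the claim on reduced parts, as well as
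\[
P\subset\bigcap_j\langle P,P^{\beta_j}\rangle\subset\bigcap_jH_j=P.\qedhere
\]
\end{proof}

\begin{remark}\label{stable}
Reduced parabolic subgroups are decomposable, and so are finite intersections of decomposable ones. So is the preimage of a decomposable parabolic subgroup under a surjective homomorphism of semisimple groups: preimages commute with intersections, and maximality of the reduced part can be checked on $k$-points.
\end{remark}

\subsection{Root subgroups}

Let $H$ be a subgroup containing $T$. Its Lie algebra is the sum of $\ttt$ and of some root spaces. For a root $\gamma$, the subgroup $u_\gamma^{-1}(H)$ of $\Ga$ is stable under homotheties. Hence it is either $\Ga$, or $\Spec k[t]/(t^q)$ with $q\in\{1,p,p^2,\ldots\}$. We set $q_H(\gamma)=\infty$ in the first case and $q_H(\gamma)=q$ in the second. Since $\Lie$ commutes with intersections, $\g_\gamma\subset\Lie H$ if and only if $q_H(\gamma)>1$.

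\begin{remark}\label{smooth}
If $H$ has the same Lie algebra as one of its reduced subgroups, then $\dim\Lie H\leq\dim H$, so $H$ is reduced. In particular, $H$ is reduced as soon as $q_H$ takes only the values $1$ and $\infty$, because then $\Lie H=\Lie H_\red$.
\end{remark}

The adjoint action of $U_\gamma$ preserves $\g_{-\gamma}\oplus\ttt\oplus\g_\gamma$. We use Chevalley's normalisation of the $u_\gamma$ and $X_\gamma$, so that for a root $\delta\neq\pm\gamma$ we have
\begin{equation}\label{chevalley}
\Ad(u_\gamma(t))X_\delta=\sum_{j\geq0,\ \delta+j\gamma\in\Phi}\pm\binom{r+j}{j}\,t^jX_{\delta+j\gamma},
\end{equation}
where $r$ is the largest integer such that $\delta-r\gamma$ is a root; see \cite[\S25.5]{Humphreys}.

When $G$ is simple, we choose a long root $\theta$ (any root, if $G$ is simply laced) and set
\[
d_\gamma=\frac{|\theta|^2}{|\gamma|^2}\in\{1,2,3\},\qquad d=\max_{\gamma\in\Phi}d_\gamma .
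\]

\subsection{Isogenies}

Let $\xi\colon G\to G'$ be an isogeny. Taking images and preimages gives inverse bijections between the subgroups of $G$ containing $\ker\xi$ and the subgroups of $G'$. For any subgroup $H$ of $G$, we have $\xi^{-1}(\xi(H))=(\ker\xi)H$.

Using the split form of $G$ over $\mathbf F_p$, we view the Frobenius morphism as an endomorphism $F=F_G$ of $G$ preserving $B$ and $T$. We put $G^m=\ker F^m$. Two standard facts will be needed.

\begin{lemma}\label{frobenius}
Let $H\subset H'$ be subgroups of $G$.
\begin{enumerate}[(a)]
\item If $\Lie H=\Lie H'$, then $H\cap G^1=H'\cap G^1$.
\item The image $F^m(H)$ is reduced for $m$ large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Lie(H\cap G^1)=\Lie H$, and similarly for $H'$. A subgroup of $G^1$ is determined by its Lie algebra \cite[II, \S7, no.~4]{DG}.

(b) The coordinate ring of $F^m(H)$ is isomorphic to the subring of $p^m$-th powers in $k[H]$. This subring is reduced once $f^{p^m}=0$ for every nilpotent $f\in k[H]$.
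\end{proof}

When $d=p$, the Frobenius morphism factors through the \emph{very special isogeny}, whose construction goes back to Chevalley.

\begin{proposition}\label{special}
Let $G$ be simple and adjoint with $d=p$. Let $\overline G$ be the adjoint group with the dual root system, and let $\overline\gamma$ denote the root of $\overline G$ dual to $\gamma$. There are isogenies
\[
\pi_G\colon G\longrightarrow\overline G,\qquad\pi_{\overline G}\colon\overline G\longrightarrow G,
\]
compatible with the maximal tori and the Borel subgroups, such that $\pi_{\overline G}\circ\pi_G=F_G$ and $\pi_G\circ\pi_{\overline G}=F_{\overline G}$. The first one maps $U_\gamma$ onto $U_{\overline\gamma}$ by $t\mapsto c_\gamma t^{d_\gamma}$, for some $c_\gamma\in k^\times$. Symmetrically, the second one maps $U_{\overline\gamma}$ onto $U_\gamma$ by $t\mapsto c_{\overline\gamma}t^{d_{\overline\gamma}}$.
\end{proposition}

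For simply connected groups, see \cite[\S7.1, especially Proposition~7.1.5]{CGP15}. The statement descends to the adjoint groups, because an isogeny maps the centre into the centre, and dividing by the centre does not change the root subgroups.

\subsection{The normaliser of the Lie algebra}

In this subsection $G$ is \emph{adjoint}. Let $P$ be a parabolic subgroup and $\p=\Lie P$. We define
\[
\widehat P=N_G(\p)
\]
to be the subgroup whose points in a $k$-algebra $A$ are the $g\in G(A)$ with $\Ad(g)(\p\otimes A)=\p\otimes A$. It contains $P$, so it is parabolic. Its Lie algebra is $\{X\in\Lie G:[X,\p]\subset\p\}$. The next two statements make up Lemma~\ref{intro:key}.

\begin{lemma}\label{normaliser}
We have $\Lie\widehat P=\p$ and
\[
P=\widehat P\cap F^{-1}(F(P)).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a root such that $X_\gamma\in\Lie\widehat P$. The character group of $T$ is the root lattice, and $\gamma$ belongs to a basis of this lattice. Hence the differential of $\gamma$ is nonzero on $\ttt$, and $\g_\gamma=[X_\gamma,\ttt]\subset\p$. This proves that $\Lie\widehat P=\p$.

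By Lemma~\ref{frobenius}(a), it follows that $\widehat P\cap G^1\subset P$. A point of $F^{-1}(F(P))=G^1P$ can be written, locally for the fppf topology, as $gh$ with $g$ in $G^1$ and $h$ in $P$. If $gh$ lies in $\widehat P$, then so does $g$, and therefore $g$ lies in $P$. Thus $\widehat P\cap G^1P\subset P$; the other inclusion is clear.
\end{proof}

\begin{lemma}\label{bound}
Assume moreover that $G$ is simple. For every root $\gamma$,
\[
q_{\widehat P}(\gamma)=\infty\qquad\text{or}\qquad q_{\widehat P}(\gamma)\leq d_\gamma.
\]
\end{lemma}

\begin{proof}
Set $q=q_{\widehat P}(\gamma)$; we may assume that $1<q<\infty$. Then $\gamma$ is negative and $\g_\gamma\subset\Lie\widehat P=\p$. So $\p$ contains the $U_\gamma$-stable subspace $\g_{-\gamma}\oplus\ttt\oplus\g_\gamma$, whereas $\p$ itself is not $U_\gamma$-stable. Hence there are a root $\delta\neq\pm\gamma$ with $X_\delta\in\p$, and an integer $j\geq1$, such that $X_{\delta+j\gamma}$ occurs in \eqref{chevalley} with a nonzero coefficient and does not belong to $\p$.

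Over $A=k[t]/(t^q)$, the point $u_\gamma(t)$ stabilises $\p\otimes A$. This forces $t^j=0$ in $A$, that is, $q\leq j$. On the other hand, the roots $\delta$ and $\delta+j\gamma$ are not proportional, so the triangle inequality gives
\[
j\,|\gamma|<|\delta|+|\delta+j\gamma|\leq2\,|\theta|.
\]
Thus $j<2\sqrt{d_\gamma}\leq d_\gamma+1$, and $q\leq j\leq d_\gamma$.
\end{proof}

\begin{remark}
It matters that $G$ is adjoint. In $\mathrm{SL}_2$ with $p=2$, the subalgebra $\Lie B$ is an ideal, and Lemma~\ref{normaliser} fails for $P=B$.
\end{remark}

\section{Classification}

\subsection{The inductive step}

For a simple adjoint group $G$, we set
\[
\sigma_G=\begin{cases}\pi_G&\text{if }d=p,\\ F_G&\text{otherwise.}\end{cases}
\]
The target of $\sigma_G$ is again simple and adjoint, with the same value of $d$. Theorem~\ref{main} will follow by iterating the next statement.

\begin{proposition}\label{step}
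Let $P$ be a parabolic subgroup of a simple adjoint group $G$. There is a parabolic subgroup $R$ of $G$ such that
\begin{equation}\label{eq:step}
P=R\cap\sigma_G^{-1}(\sigma_G(P))
\end{equation}
and such that $R$ is reduced or has maximal reduced part. If $d\leq p$, then $R$ can be taken to be reduced.
\end{proposition}

We prove it in the next three subsections. When $d\neq p$ we take $R=\widehat P$, so that \eqref{eq:step} holds by Lemma~\ref{normaliser}.

\subsection{The case $d<p$}

By Lemma~\ref{bound}, every finite value of $q_{\widehat P}$ is a power of $p$ which is smaller than $p$, hence equals $1$. So $\widehat P$ is reduced, by Remark~\ref{smooth}.

\subsection{The case $d=p$}

Write $\pi=\pi_G$ and $\overline\pi=\pi_{\overline G}$. Consider the parabolic subgroup $M=\overline\pi^{\,-1}(P)$ of $\overline G$, and set
\[
R=\overline\pi(\widehat M).
\]
Since $\widehat M\supset M\supset\ker\overline\pi$, we have $\widehat M=\overline\pi^{\,-1}(R)$. The description of $\overline\pi$ on root subgroups then gives
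\[
q_{\widehat M}(\overline\gamma)=d_{\overline\gamma}\;q_R(\gamma)\qquad\text{for all }\gamma\in\Phi.
\]
By Lemma~\ref{bound} applied to $\overline G$, the left-hand side is infinite or at most $d_{\overline\gamma}$. Hence $q_R$ takes only the values $1$ and $\infty$, and $R$ is reduced.

Since $F_{\overline G}=\pi\circ\overline\pi$, we have $F_{\overline G}(M)=\pi(P)$. Lemma~\ref{normaliser} applied to $M$ therefore reads
\[
\overline\pi^{\,-1}(P)=\widehat M\cap F_{\overline G}^{-1}(\pi(P))=\overline\pi^{\,-1}\bigl(R\cap\pi^{-1}(\pi(P))\bigr).
\]
Taking images under $\overline\pi$ yields \eqref{eq:step}.

\subsection{Type $G_2$ in characteristic two}\label{sec:G2}

This is the only case in which $d>p$. Let $\alpha_1$ be the short simple root and $\alpha_2$ the long one. The positive roots are $\alpha_1$, the $j\alpha_1+\alpha_2$ for $0\leq j\leq3$, and $3\alpha_1+2\alpha_2$.

Suppose first that $X_{-\alpha_2}\in\p$. Then $q_{\widehat P}(-\alpha_2)>1=d_{-\alpha_2}$, so $U_{-\alpha_2}\subset\widehat P$ by Lemma~\ref{bound}. Thus $\widehat P$ contains $P^{\alpha_1}$: either it equals $G$, or its reduced part is $P^{\alpha_1}$.

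Suppose now that $X_{-\alpha_2}\notin\p$. Recall that $\p$ is $B$-stable and is a sum of weight spaces. By \eqref{chevalley}, for $j=1,2,3$ the coefficient of $X_{-\alpha_2}$ in $\Ad(u_{\alpha_1}(1))X_{-j\alpha_1-\alpha_2}$ is $\pm\binom3j$, which is odd. So $\p$ contains none of the $X_{-j\alpha_1-\alpha_2}$. Nor does it contain $X_{-3\alpha_1-2\alpha_2}$, since
\[
[X_{\alpha_2},X_{-3\alpha_1-2\alpha_2}]=\pm X_{-3\alpha_1-\alpha_2}.
\]
Hence $\p$ equals $\Lie B$ or $\Lie B\oplus\g_{-\alpha_1}$. In other words, $\p=\Lie H$ with $H=B$ or $H=P^{\alpha_2}$. The reduced group $H$ normalises its own Lie algebra, so $H\subset\widehat P$. As $\Lie H=\p=\Lie\widehat P$, Remark~\ref{smooth} shows that $\widehat P$ is reduced.

This completes the proof of Proposition~\ref{step}.\qed

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduction}, it suffices to show that $P$ is decomposable; we use Remark~\ref{stable} throughout. The centre of $G$ lies in $T$, so $P$ is the preimage of a parabolic subgroup of the adjoint quotient. We may thus assume that $G$ is adjoint.

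\smallskip
\noindent\textbf{Step 1:} Assume that $G$ is simple. Define isogenies $\xi_n\colon G\to G_n$ by
\[
\xi_0=\mathrm{id}_G,\qquad\xi_{n+1}=\sigma_{G_n}\circ\xi_n.
\]
We have $\xi_n=F^n$ if $d\neq p$, and $\xi_{2n}=F^n$ if $d=p$. By Lemma~\ref{frobenius}(b), there is an $m$ such that $R_m:=\xi_m(P)$ is reduced. For $n<m$, Proposition~\ref{step} provides a decomposable parabolic subgroup $R_n$ of $G_n$ such that
\[
\xi_n(P)=R_n\cap\sigma_{G_n}^{-1}(\xi_{n+1}(P)).
\]
Substituting these equalities into one another gives
\begin{equation}\label{formula}
P=\bigcap_{n=0}^m\xi_n^{-1}(R_n),
\end{equation}
so $P$ is decomposable.

\smallskip
\noindent\textbf{Step 2:} In general, $G$ is a direct product of simple adjoint groups $G_{(i)}$. Let $H$ be any parabolic subgroup of $G$. Being the sum of $\ttt$ and of root spaces, $\Lie H$ is the direct sum of its intersections with the $\Lie G_{(i)}$. Its normaliser $\widehat H$ is therefore a product of parabolic subgroups of the $G_{(i)}$, that is, the intersection of their preimages under the projections. By Step~1, $\widehat H$ is decomposable.

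Now set $H_n=F^n(P)$, and choose $m$ such that $H_m$ is reduced. Lemma~\ref{normaliser} gives $H_n=\widehat{H_n}\cap F^{-1}(H_{n+1})$. By descending induction starting from $n=m$, each $H_n$ is decomposable, and in particular so is $H_0=P$.
\end{proof}

\section{Some consequences}

Formula \eqref{formula} also tells us which parabolic subgroups are needed as factors. We thus recover the explicit descriptions of \cite{Wenzel}, \cite{HL93}, \cite{Mac1} and \cite{Mac2}. In this section $G$ is simple and adjoint, and the isogenies $\xi_n$ are as above.

\subsection{Standard and quasi-standard type}

\begin{corollary}
Assume that $d\leq p$, and let $P$ be a parabolic subgroup with $P_\red=P_I$. There are integers $n_\alpha\geq0$ such that
\[
P=\bigcap_{\alpha\in\Delta\setminus I}(\ker\xi_{n_\alpha})P^\alpha.
\]
If $d<p$, the factors are the subgroups $G^{n_\alpha}P^\alpha$.
\end{corollary}

\begin{proof}
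In \eqref{formula}, each $R_n$ can be taken to be reduced, hence an intersection of subgroups $\xi_n(P^\alpha)$. So $P$ is an intersection of subgroups $(\ker\xi_n)P^\alpha$. Taking $k$-points shows that the simple roots which occur are those of $\Delta\setminus I$. For fixed $\alpha$ these subgroups increase with $n$, and it is enough to keep the smallest one that occurs.
\end{proof}

The case $d<p$ contains the theorem of Wenzel and Haboush--Lauritzen. The case where $\Delta\setminus I$ has one element is the classification of \cite{Mac1}, outside type $G_2$ in characteristic two.

\subsection{The exotic subgroups}

Let $G$ be of type $G_2$ and $p=2$. Following \cite{Mac1}, set
\[
\mathfrak h=\Lie P^{\alpha_1}\oplus\g_{-2\alpha_1-\alpha_2},\qquad
\mathfrak l=\Lie P^{\alpha_1}\oplus\g_{-\alpha_1}\oplus\g_{-\alpha_1-\alpha_2}.
\]

\begin{corollary}
Every parabolic subgroup of $G$ is a finite intersection of preimages, under powers of $F$, of the subgroups $P^{\alpha_1}$, $P^{\alpha_2}$, $N_G(\mathfrak h)$ and $N_G(\mathfrak l)$.
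\end{corollary}

\begin{proof}
By \eqref{formula}, it suffices to show that if $\widehat P$ is not reduced, then $\p$ equals $\mathfrak h$ or $\mathfrak l$. By Section~\ref{sec:G2}, such a $\widehat P$ has reduced part $P^{\alpha_1}$. Then $\p$ strictly contains $\Lie P^{\alpha_1}$ by Remark~\ref{smooth}, and the additional roots are short by Lemma~\ref{bound}. They form a set stable under the reflection $s_{\alpha_2}$, which has a representative in $P^{\alpha_1}$ and exchanges $-\alpha_1$ with $-\alpha_1-\alpha_2$. This set cannot contain both $-\alpha_1$ and $-2\alpha_1-\alpha_2$, because
\[
[X_{-\alpha_1},X_{-2\alpha_1-\alpha_2}]=\pm3X_{-3\alpha_1-\alpha_2}
\]
and $3\alpha_1+\alpha_2$ is long. Only $\mathfrak h$ and $\mathfrak l$ remain.
\end{proof}

\begin{remark}
Both cases occur: in \cite[\S2.6]{Mac1}, Maccan constructs parabolic subgroups $P_{\mathfrak h}$ and $P_{\mathfrak l}$ with reduced part $P^{\alpha_1}$ and with Lie algebras $\mathfrak h$ and $\mathfrak l$. If $P$ is one of them, then $P\subset\widehat P$ have the same reduced part and the same Lie algebra, and the finite values of $q_{\widehat P}$ are $1$ or $2$ by Lemma~\ref{bound}. Hence $q_P=q_{\widehat P}$. A parabolic subgroup is determined by this function \cite[Theorem~10]{Wenzel}, so $P_{\mathfrak h}=N_G(\mathfrak h)$ and $P_{\mathfrak l}=N_G(\mathfrak l)$.
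\end{remark}

\end{document}
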